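\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\pRe}{Re}
\DeclareMathOperator{\pIm}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A formula for horizontal unduloids]{A formula for horizontal unduloids in $\s^2\times\R$ and $\h^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Manzano and Torralbo on unduloid-type surfaces of constant mean curvature $H$ in $\s^2\times\R$ ($H>0$) and $\h^2\times\R$ ($H>1/2$). The surfaces are parametrized by elementary functions and one elliptic integral, and their mean curvature is checked by differentiation. Their periodicity, their maximum height, their embeddedness in $\h^2\times\R$ and their self-intersections in $\s^2\times\R$ for $H<1/2$ are read off from the parametrization.
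\end{abstract}

\maketitle

\section{Introduction}

In 1841, Delaunay~\cite{Delaunay} described the rotational surfaces of $\R^3$ with constant mean curvature (\textsc{cmc}). Among them are the unduloids, which deform a cylinder into a chain of spheres. Let $M^2(\epsilon)$ denote $\s^2$ if $\epsilon=1$ and $\h^2$ if $\epsilon=-1$. Unduloids with a vertical axis in $M^2(\epsilon)\times\R$ are again rotational, and are found by solving an ordinary differential equation~\cite{HH89,PR99}. This reduction is not available for a horizontal axis, since there is no continuous group of rotations about it.

Manzano and Torralbo~\cite[Theorem~1]{MT14} proved that horizontal unduloids nevertheless exist whenever $H>0$ and $4H^2+\epsilon>0$. They solve a Plateau problem in a Berger sphere, show that the solution is a graph and is unique, carry it to $M^2(\epsilon)\times\R$ by the correspondence of Daniel~\cite{Daniel07}, and extend it by reflections. The shape of the result is controlled through the maximum principle. Embeddedness in $\h^2\times\R$ is the most delicate point. The argument in~\cite{MT14} appeals to a Krust-type property, which does not hold in general for $H>0$ (see~\cite{CMT}). The same authors later established embeddedness by studying a Jacobi function shared by the two conjugate surfaces~\cite{MT22}, in a paper that also adds nodoids to the family and determines the embedded tori. As far as we know, all previous proofs go through this conjugate construction, for which we refer to the survey~\cite{CMT}.

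The aim of this paper is to prove the theorem by writing the surfaces down, see~\eqref{eq:X}. No Plateau problem, correspondence, maximum principle or stability argument is involved. Apart from calculus, we need only the formula for the Laplacian of the height function of a surface.

The parametrization was found by separating variables. We asked the angle function to be a product of functions of one variable, in conformal coordinates in which the Abresch--Rosenberg differential~\cite{AR04} is a real constant. This was suggested by the work of Daniel and Hauswirth~\cite{DH09}, who used harmonic Gauss maps given by ordinary differential equations to obtain explicit helicoids in the Heisenberg group and their sister \textsc{cmc} $1/2$ annuli in $\h^2\times\R$. Desmonts~\cite{Desmonts} and Zang~\cite{Zang} have given similar constructions in other Lie groups (see~\cite{MP12} for the Gauss map in that setting). None of this theory is needed to check the formula.

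Section~\ref{sec:preliminaries} fixes a model of the ambient space. Section~\ref{sec:immersions} defines the immersions and computes their mean curvature (cf.\ Proposition~\ref{prop:cmc}). Section~\ref{sec:unduloids} deduces all the assertions of \cite[Theorem~1]{MT14} (cf.\ Theorem~\ref{thm:unduloids}), with explicit values for the period and the height. Embeddedness in $\h^2\times\R$ comes from the fact that the surface is foliated by closed curves whose projections lie on pairwise disjoint curves of constant curvature in $\h^2$. The separate construction of \textsc{cmc} $1/2$ surfaces over tessellations in~\cite[Section~6]{MT14} is not considered here.

\section{Preliminaries on product spaces}\label{sec:preliminaries}

\subsection{The model}
Given $\epsilon\in\{-1,1\}$ and $H>0$ with $4H^2+\epsilon>0$, set
\[
\kappa=\frac{\epsilon}{4H^2}>-1.
\]
The simply connected complete surface of curvature $\kappa$ is
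\[
M^2(\kappa)=\{z\in\C:1+\kappa|z|^2>0\},\qquad \df s^2=\frac{4\,|\df z|^2}{(1+\kappa|z|^2)^2},
\]
where the point $\infty$ is added if $\kappa>0$. It contains the closed disk $|z|\leq1$. Multiplying all lengths by $\frac1{2H}$ turns $M^2(\kappa)\times\R$ into $M^2(\epsilon)\times\R$, and mean curvature $\frac12$ into mean curvature $H$. Hence we will look for \textsc{cmc} $\frac12$ surfaces in $M^2(\kappa)\times\R$.

The real axis is a geodesic $\Gamma$, and $Y(z)=\frac12(1+\kappa z^2)$ is a Killing field which is tangent to $\Gamma$ and has unit length along it. Let $T_t$ be its flow, which we also let act on $M^2(\kappa)\times\R$, trivially on the second factor. If $\kappa<0$, then $T_t$ is the hyperbolic translation of length $t$ along $\Gamma$. If $\kappa>0$, it is the rotation of angle $\sqrt\kappa\,t$ about the poles $\pm i/\sqrt\kappa$.

\subsection{The height function}
Let $\xi$ be the unit vertical field. Consider an immersed surface with unit normal $N$, mean curvature function $\mathcal H$, height function $h$ and angle function $\nu=\langle N,\xi\rangle$. Since $\xi$ is parallel and $\nabla h=\xi-\nu N$, taking the divergence on the surface gives
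\begin{equation}\label{eq:laplacian}
\Delta h=2\mathcal H\nu.
\end{equation}

\subsection{The invariant examples}\label{subsec:invariant}
We recall two known \textsc{cmc} $\frac12$ surfaces (see~\cite{HH89,PR99,Man13}), only in order to recognize the ends of the family. Each of them is unique up to congruence. The first one is the rotationally invariant \emph{sphere}. The second one is the surface invariant under all the $T_t$ whose profile curve in the vertical plane $\pRe z=0$ meets $\Gamma\times\R$ orthogonally. It is the \emph{rotationally invariant torus} if $\kappa>0$ and the \emph{horizontal cylinder} if $\kappa<0$.

\section{A family of explicit immersions}\label{sec:immersions}

\subsection{The parametrization}
Given $\lambda\in[0,\frac\pi2]$, consider the constants
\[
a=\sin\lambda,\qquad m=\frac{1-a^2}{1+\kappa},\qquad b=\sqrt{1-\kappa m}=\sqrt{\frac{1+\kappa a^2}{1+\kappa}},
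\]
and the following functions of one variable:
\begin{gather*}
p(u)=a\sin u,\qquad q(u)=a\cos u,\qquad f(u)=\sqrt{1-a^2\sin^2u},\\
g(v)=\sqrt{1-\kappa m\sin^2v},\qquad F(s)=\int_0^s\frac{\df\sigma}{1+\kappa-\kappa\sigma^2}.
\end{gather*}
Since $\kappa>-1$, both $b$ and $g$ are positive, and $F$ is smooth and odd, with $F'>0$, on a neighbourhood of $[-1,1]$. We define $X=X_\lambda:\R\times(\R/2\pi\Z)\to M^2(\kappa)\times\R$ by
\begin{equation}\label{eq:X}
X(u,v)=\bigl(T_{t(u)}(w),\,h\bigr),\qquad w=p+iy,
\end{equation}
where
\[
y=\frac{bf+q}{b+g}\cos v,\qquad
h=F(f\sin v)+F\Bigl(\frac{q\sin v}{g}\Bigr),\qquad
t(u)=\int_0^u\frac{bf-q}{1+\kappa p^2}.
\]

Let us see that this makes sense. Put $W=1+\kappa-\kappa f^2\sin^2v>0$. From $f^2-q^2=(1+\kappa)m$ we get
\begin{equation}\label{eq:key}
f^2g^2-q^2=mW,\qquad b^2f^2-q^2=m(1+\kappa p^2),
\end{equation}
the second identity being the first one at $v=\frac\pi2$. Thus $|q|\leq fg$ and $|q|\leq bf$. It follows that the arguments of $F$ lie in $[-1,1]$ and that $|y|\leq f$, so $|w|\leq1$. Hence $X_\lambda(u,v)$ is well defined and continuous in $(\lambda,u,v)$.

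\subsection{The mean curvature}
In the rest of this section we assume $\lambda<\frac\pi2$. Then $m$ and $f$ are positive and $X$ is smooth. By~\eqref{eq:key}, the functions
\begin{equation}\label{eq:aux}
r=bf+q,\qquad t'=\frac mr,\qquad G=\frac{br}{b+g},\qquad L=\frac{fg+q}{W}=\frac{m}{fg-q}
\end{equation}
are positive. We will use freely that
\begin{gather*}
p'=q,\qquad q'=-p,\qquad ff'=-pq,\\
gg'=-\kappa m\sin v\cos v,\qquad g^2-b^2=\kappa m\cos^2v.
\end{gather*}

\begin{lemma}\label{lm:frame}
There are horizontal orthonormal vector fields $e_1,e_2$ along $X$ such that
\begin{equation}\label{eq:frame}
\begin{aligned}
fX_u&=L\,(f\,e_1-p\cos v\,e_2-p\sin v\,\xi),\\
gX_v&=L\,(-\sin v\,e_2+\cos v\,\xi).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We start from
\begin{equation}\label{eq:two}
t'(1+\kappa p^2)=bf-q,\qquad t'\kappa y^2=r\,\frac{g^2-b^2}{(b+g)^2}=r-2G.
\end{equation}
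Adding these identities gives
\[
\tfrac12t'(1+\kappa|w|^2)=bf-G=\frac{b(fg-q)}{b+g}=t'\,\frac GL.
\]
Therefore the complex numbers $G/L$ and $iG/L$ form an orthonormal basis of the tangent plane to $M^2(\kappa)$ at $w$. Let $e_1$ and $e_2$ be their images under $\df T_t$.

The horizontal parts of $X_u$ and $X_v$ are the images under $\df T_t$ of $w_u+t'Y(w)$ and $iy_v$. Using~\eqref{eq:two} and $r'+\kappa mp=-bpq/f-b^2p=-bpr/f$, we find
\begin{align}
\pRe\bigl(w_u+t'Y(w)\bigr)&=q+\tfrac12(bf-q)-\tfrac12(r-2G)=G,\notag\\
\pIm\bigl(w_u+t'Y(w)\bigr)&=\frac{r'+\kappa mp}{r}\,y=-\frac{Gp\cos v}{f},\notag\\
y_v&=-r\sin v\,\frac{g(b+g)-(g^2-b^2)}{g(b+g)^2}=-\frac{G\sin v}{g}.\label{eq:yv}
\end{align}
These are the horizontal components in~\eqref{eq:frame}.

As for the vertical ones, $F'(f\sin v)=1/W$, and $F'(q\sin v/g)=g^2/W$ because $(1+\kappa)g^2-\kappa q^2\sin^2v=W$. Since $(\sin v/g)'=\cos v/g^3$, we obtain
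\begin{equation}\label{eq:dh}
\begin{aligned}
h_u&=-\frac{p\sin v}{W}\Bigl(\frac qf+g\Bigr)=-\frac{Lp\sin v}{f},\\
h_v&=\frac{\cos v}{W}\Bigl(f+\frac qg\Bigr)=\frac{L\cos v}{g},
\end{aligned}
\end{equation}
as required.
\end{proof}

\begin{proposition}\label{prop:cmc}
For $0\leq\lambda<\frac\pi2$, the map $X_\lambda$ is a complete immersion with constant mean curvature $\frac12$ and angle function $\nu=-f\sin v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:frame} and $f^2+p^2=1$, the map $X$ is an immersion whose induced metric and unit normal are
\[
L^2\Bigl(\frac{\df u^2}{f^2}+\frac{\df v^2}{g^2}\Bigr),\qquad N=-(p\,e_1+f\cos v\,e_2+f\sin v\,\xi).
\]
The metric is periodic in both variables, so it is complete. By~\eqref{eq:dh},
\begin{align*}
L^2\Delta h&=f(fh_u)_u+g(gh_v)_v\\
&=-(fq+g)L\sin v-p\,fL_u\sin v+gL_v\cos v.
\end{align*}
The relation $L=m/(fg-q)$ yields
\[
L=\frac{L^2}{m}(fg-q),\qquad fL_u=-\frac{L^2}{m}\,p\,(f-qg),\qquad gL_v=L^2\kappa f\sin v\cos v.
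\]
Substituting these, we get
\begin{align*}
m\,\Delta h&=\sin v\,\bigl[-(fq+g)(fg-q)+(1-f^2)(f-qg)+\kappa mf\cos^2v\bigr]\\
&=f\sin v\,\bigl[(q^2-f^2)+(1-g^2)+\kappa m\cos^2v\bigr]\\
&=f\sin v\,\bigl[-(1+\kappa)m+\kappa m\bigr]=m\,\nu.
\end{align*}
In view of~\eqref{eq:laplacian}, the mean curvature equals $\frac12$ on the dense set where $\sin v\neq0$, and hence everywhere.
\end{proof}

\section{Horizontal unduloids in $\s^2\times\R$ and $\h^2\times\R$}\label{sec:unduloids}

\subsection{Symmetries and period}\label{subsec:period}
Let $\lambda\in[0,\frac\pi2]$. Changing $v$ into $-v$ preserves $w$ and changes the sign of $h$, so the image of $X_\lambda$ is symmetric about the slice $M^2(\kappa)\times\{0\}$. Moreover, $w$, $h$ and $t'$ are $2\pi$-periodic in $u$, whence
\begin{equation}\label{eq:periodic}
X_\lambda(u+2\pi,v)=T_\tau\bigl(X_\lambda(u,v)\bigr),\qquad \tau=\tau(\lambda)=t(2\pi).
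\end{equation}
The term $q/(1+\kappa p^2)$ in $t'$ integrates to zero over a period, and the substitution $\tan\theta=\sqrt{1+\kappa a^2}\,\tan u$ gives
\begin{equation}\label{eq:period}
\tau=\int_0^{2\pi}\frac{bf\,\df u}{1+\kappa p^2}
=\frac1{\sqrt{1+\kappa}}\int_0^{2\pi}\sqrt{1-\frac{a^2\sin^2\theta}{1+\kappa a^2\cos^2\theta}}\;\df\theta.
\end{equation}
Thus $\tau$ is a continuous, strictly decreasing function of $\lambda$, and $0<\tau\leq2\pi/\sqrt{1+\kappa}$. In particular, if $\kappa>0$, the angle $\sqrt\kappa\,\tau$ of the rotation $T_\tau$ lies in $]0,2\pi[$.

\subsection{The extremal cases}\label{subsec:extremal}
If $\lambda=0$, then $p=q=0$, $f=1$ and $t=bu$. The image of $X_0$ is therefore swept out by the closed curve $v\mapsto(iy,F(\sin v))$ under all the $T_t$. At $v=\frac\pi2$ we have $y=0$ and $h_v=0$, so this curve meets $\Gamma\times\R$ orthogonally. Hence $X_0$ parametrizes the torus or the cylinder of Section~\ref{subsec:invariant}.

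If $\lambda=\frac\pi2$, then $m=0$, $b=g=1$ and $f=|\cos u|$. For $|u|\leq\frac\pi2$ we have $f=q$ and $t=0$, so
\[
X_{\pi/2}(u,v)=\bigl(\sin u+i\cos u\cos v,\ 2F(\cos u\sin v)\bigr).
\]
This parametrizes the image $S$ of the unit sphere of $\C\times\R$ under the embedding $(z,s)\mapsto(z,2F(s))$. As $\lambda\to\frac\pi2$, the maps $X_\lambda$ converge smoothly to the immersion $X_{\pi/2}$ on compact subsets of $|u|<\frac\pi2$, so the values of the mean curvature and of $\nu$ in Proposition~\ref{prop:cmc} remain valid there. Hence $S$ is the rotationally invariant \textsc{cmc} $\frac12$ sphere.

For $\frac\pi2\leq u\leq\frac{3\pi}2$ we have instead $f=-q$. Then $y=h=0$ and $w_u+t'Y(w)=q+\frac12(f-q)=0$, so $X_{\pi/2}$ is constantly equal to $(1,0)$. By~\eqref{eq:periodic}, the whole image of $X_{\pi/2}$ is the chain of spheres $T_{n\tau}(S)$, $n\in\Z$. The spheres $S$ and $T_\tau(S)$ are tangent at $(1,0)$, where both are orthogonal to $\Gamma\times\{0\}$.

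\subsection{Properties of the family}
Let $S_\lambda(H)\subset M^2(\epsilon)\times\R$ be the image of $X_\lambda$ after multiplying lengths by $\frac1{2H}$.

\begin{theorem}[Manzano--Torralbo]\label{thm:unduloids}
Let $\epsilon\in\{-1,1\}$ and $H>0$ satisfy $4H^2+\epsilon>0$. The surfaces $S_\lambda(H)$, $\lambda\in[0,\frac\pi2]$, form a continuous family of complete \textsc{cmc} $H$ surfaces in $M^2(\epsilon)\times\R$. Each of them is symmetric about $M^2(\epsilon)\times\{0\}$ and invariant under a non-trivial cyclic group of isometries which act trivially on $\R$. These are rotations if $\epsilon=1$ and hyperbolic translations if $\epsilon=-1$. In addition:
\begin{enumerate}[(i)]
\item $S_0(H)$ is the rotationally invariant torus if $\epsilon=1$ and the horizontal cylinder if $\epsilon=-1$, while $S_{\pi/2}(H)$ is the \textsc{cmc} $H$ sphere, repeated by the group in a chain of tangent copies.
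\item If $\epsilon=-1$, then $S_\lambda(H)$ is a properly embedded annulus and a bigraph for every $\lambda<\frac\pi2$. The sphere at $\lambda=\frac\pi2$ is also embedded.
\item If $\epsilon=1$ and $H<\frac12$, then $S_\lambda(H)$ is not embedded for any $\lambda\geq\lambda^*$, where $\lambda^*=\arcsin(4H^2)<\frac\pi2$.
\item The maximum height of $S_\lambda(H)$ is
\[
\frac1{2H}\left[F(1)+F\left(\sqrt{\frac{(4H^2+\epsilon)\sin^2\lambda}{4H^2+\epsilon\sin^2\lambda}}\,\right)\right].
\]
It increases strictly and continuously from the height of the upper half of the torus or cylinder to the height of the hemisphere, which is twice as large.
\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}[(1)]
\item The cyclic group is what \cite{MT14} calls a discrete $1$-parameter group. The last member of the family is simply called the sphere there. The assertions on periodicity and on non-embeddedness require reading it as a chain, as is done in~\cite[Theorem~1.1]{MT22}.
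\item Theorem~1 of~\cite{MT14} asserts the existence of a family with these properties. We neither need nor prove that our surfaces are congruent to those obtained by conjugation, although we expect this to hold after a change of the parameter $\lambda$.
\end{enumerate}
\end{remark}

\begin{proof}
We keep working in $M^2(\kappa)\times\R$. The initial assertions, item~(i) and the embeddedness of the sphere are contained in Proposition~\ref{prop:cmc} and Sections~\ref{subsec:period} and~\ref{subsec:extremal}.

To prove (ii), let $\kappa<0$ and $\lambda<\frac\pi2$. Fix $z_0\in M^2(\kappa)$ and set
\[
z(u)=T_{-t(u)}(z_0),\qquad \varphi(u)=p(u)-\pRe z(u).
\]
Since $z'=-t'Y(z)$ and $t'>0$, at any zero of $\varphi$ we have
\[
\varphi'=q+\tfrac12t'\bigl(1+\kappa p^2-\kappa(\pIm z)^2\bigr)\geq q+\tfrac12(bf-q)=\tfrac12r>0.
\]
Hence $\varphi$ vanishes at most once. If $X(u,v)$ projects to $z_0$, then $z(u)=w(u,v)$ and so $\varphi(u)=0$. Therefore $z_0$ determines $u$, and then also $y(u,v)$. As a function of $v$, the latter is even, and strictly decreasing on $[0,\pi]$ by~\eqref{eq:yv}, so $z_0$ determines $v$ up to sign. The height $h$ is odd in $v$, vanishes at $v=0$ and $v=\pi$, and is positive in between by~\eqref{eq:dh}. Thus $X$ is injective and its image is a bigraph. It is proper because $w$ stays in the compact set $|w|\leq1$, while $|t(u)|\to\infty$ as $|u|\to\infty$.

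In (iii) we have $\kappa>1$, and $\lambda\geq\lambda^*$ means $a\geq1/\kappa$. The curve $v\mapsto X(0,v)$ projects to $iy(0,v)$, where $y(0,\frac\pi2)=0$ and
\[
y(0,0)=\frac{b+a}{b+1}=1-\frac{1-a}{1+b}.
\]
This number increases with $a$, because $b$ does. For $a=1/\kappa$ we have $b=1/\sqrt\kappa$ and $y(0,0)=1/\sqrt\kappa$. Hence, for $a\geq1/\kappa$, there is $v_0\in[0,\frac\pi2[$ such that $X(0,v_0)$ lies over the pole $i/\sqrt\kappa$. This point is fixed by $T_\tau$, so $X(2\pi,v_0)=X(0,v_0)$. The normal at $(0,v_0)$ is not vertical, as $|\nu|=\sin v_0<1$, so it is moved by $T_\tau$, which is a rotation of angle in $]0,2\pi[$. Two sheets of the surface thus pass through one point with different mean curvature vectors, and the image of $X$ is not an embedded surface.

Finally, $f\sin v\leq1$, $|q|\leq a$ and $|\sin v|/g\leq1/b$, the last because $g^2=\cos^2v+b^2\sin^2v$. Since $F$ is increasing, $h\leq F(1)+F(a/b)$, with equality at $(u,v)=(0,\frac\pi2)$. The quotient $a^2/b^2=(1+\kappa)a^2/(1+\kappa a^2)$ increases strictly and continuously from $0$ to $1$ with $\lambda$. Rescaling and using (i), we obtain (iv).
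\end{proof}

The compact examples of~\cite[Corollary~1]{MT14} follow at once.

\begin{corollary}
For every $H>0$, the surface $S_\lambda(H)\subset\s^2\times\R$ is an immersed torus for a dense set of $\lambda\in\;]0,\frac\pi2[$. The maximum heights of these tori are dense in the interval bounded by those of $S_0(H)$ and $S_{\pi/2}(H)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:period}, the angle $\sqrt\kappa\,\tau(\lambda)$ is continuous and strictly decreasing, so it is a rational multiple of $\pi$ for a dense set of $\lambda$. For these values $T_\tau$ has finite order, and $X_\lambda$ descends to a torus by~\eqref{eq:periodic}. The second assertion follows from Theorem~\ref{thm:unduloids}(iv).
\end{proof}

\end{document}
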